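\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\def\D{\mathbb D}
\def\cat{\mathbb{C}{\rm at}}
\def\pos{\mathbb{P}{\rm os}}
\def\loc{\mathbb{L}{\rm oc}}
\def\topos{\mathbb{T}{\rm opos}}
\def\spaces{\mathbb{T}{\rm op}}
\def\set{{\rm Sets}}
\def\tov{\nrightarrow}
\def\id{{\rm id}}
\def\op{{\rm op}}
\def\two{\mathbf 2}
\def\zero{\mathbb O}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newproof{pf}{Proof}
\newdefinition{ex}[lem]{Example}

\begin{document}
\begin{frontmatter}
\title{A Conduch\'e Theorem for Double Categories with Glueing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a double category with Artin-Wraith glueing, pulling back along a horizontal morphism is a lax double functor. We show that this functor preserves vertical composition whenever the morphism is exponentiable. The converse holds under exactness and size conditions which are satisfied by categories, posets, topological spaces, locales, and Grothendieck toposes. One theorem therefore characterizes all of their exponentiable morphisms, over an arbitrary base. We also give two conditions under which every exponentiable inclusion is locally closed, and show that neither can be omitted.
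\end{abstract}

\begin{keyword}
double category \sep Artin-Wraith glueing \sep exponentiability \sep Giraud-Conduch\'e condition \sep locally closed inclusions

\MSC[2020] 18N10 \sep 18D15 \sep 18B25 \sep 18F70 \sep 54C35
\end{keyword}
\end{frontmatter}

\section{Introduction}

Since the 1960's, exponentiable morphisms have been characterized one category at a time. For functors, the criterion is the factorization lifting property of Giraud and Conduch\'e \cite{Giraud,Conduche}. Street \cite{Street} restated it by saying that the lax functor which records the fibers, and the profunctors between them, is a pseudofunctor. There is a similar result for posets \cite{posets}. For spaces and locales, the criterion is the continuity of a lattice of open sets, or a relative form of it \cite{DK,Hyland,cart} (see also \cite{CHT}). For toposes, it is the continuity of the category of sheaves \cite{JJ}.

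Niefield \cite{glue} brought these five categories together by regarding each as the horizontal part of a double category. Her Theorem~6.3 states that, in a framed bicategory with $\two$-glueing and a zero object, locally closed inclusions are exponentiable. The converse was left open, and other morphisms were not treated. In \cite{expdbl}, she characterized exponentiability over a base which is a poset (a finite one, for spaces and locales). There, the fibers and the glueing morphisms between them must be exponentiable, and the product must preserve pseudofunctors. Her later paper \cite{N2020} relates the exponentiability of an object $Y$ to the existence of a right adjoint for the lax double functor $-\times Y$. In another direction, Giraud-Conduch\'e conditions have recently been found for virtual double categories \cite{CT} and for generalized multicategories \cite{FL}.

We will treat an arbitrary morphism $q\colon Y\to D$ of a framed bicategory $\D$ with $\two$-glueing. Vertical morphisms over $D$ can be pulled back along $q$, and so $F=-\times_DY$ is a lax double functor, with comparison cells
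$$\lambda_{m,n}\colon Fn\,Fm\to F(nm)\eqno(\star)$$
Call $q$ a {\it Conduch\'e morphism} if these are all invertible. Every exponentiable morphism has this property, with no further assumption on $\D$. Our main result, Theorem~\ref{main}, is that
$$q\mbox{ is exponentiable}\iff q\mbox{ is a Conduch\'e morphism}$$
whenever $\D$ satisfies four conditions, which we verify for categories, posets, spaces, locales, and Grothendieck toposes. The base is unrestricted and, in contrast to \cite{expdbl}, nothing is assumed to be exponentiable in advance. Thus, factorization lifting, local compactness, and the continuity of a topos are all instances of the invertibility of $(\star)$. For categories and posets this is essentially Street's criterion. The general theorem, and this form of the criterion for spaces, locales, and toposes, are to our knowledge new. As an application, we show that exponentiability over a base glued from finitely many arbitrary pieces can be checked on three pieces at a time.

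For inclusions, less is needed. The converse of Niefield's theorem is known separately in each of the five categories \cite{BN,inclusions,cart,posets}. We will see that it is false under her hypotheses alone, but has a single proof once two elementary conditions are added.

After recalling glueing (\S2) and the examples (\S3), we construct the cells $(\star)$ and prove that their invertibility is necessary (\S4). The four conditions are stated and verified in Section~5, and the main theorem is proved in Section~6. Inclusions are considered last (\S7).

\section{Double Categories and Glueing}

In this section, we fix notation and collect what is needed from \cite{glue} and \cite{Shulman}.

\medskip
A (pseudo) double category $\D$ has a category $\D_0$ of objects and horizontal morphisms, and a category $\D_1$ of vertical morphisms $m\colon X\tov X'$ and cells. The two horizontal morphisms $(f,f')$ bounding a cell are its {\it sides}. A cell is {\it special} if its sides are identities, and $\D(X,X')$ is the category of vertical morphisms $X\tov X'$ and special cells. We write $nm$ for the vertical composite of $m$ followed by $n$, and $I\colon\D_0\to\D_1$ for the vertical identity functor. Cells compose horizontally by $\circ$ and vertically by $\bullet$. Unit and associativity isomorphisms are suppressed. A {\it 2-cell} $f\to g\colon X\to Z$ is a cell $I_X\to I_Z$ with sides $(f,g)$.

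We always assume that $\D$ is a {\it framed bicategory}, i.e., every horizontal morphism $f$ has a companion $f_*$ and a conjoint $f^*$. Then $f_*\dashv f^*$, and a cell $m\to n$ with sides $(f,f')$ is equivalently given by either of the special cells
$$m\to f'^*nf_*\qquad\qquad f'_*mf^*\to n$$
It is {\it cartesian} if the first is invertible, in which case $m$ is the {\it restriction} of $n$ along $(f,f')$. It is {\it opcartesian} if the second is invertible. These are the usual notions for the bifibration $\D_1\to\D_0\times\D_0$ \cite[\S4]{Shulman}. In particular, cartesian cells are stable under those pullbacks in $\D_1$ which lie over pullbacks in $\D_0\times\D_0$. Pseudo double functors preserve companions, conjoints, and cartesian and opcartesian cells \cite[\S6]{Shulman}.

The {\it slice} $\D/D$ has the morphisms $p\colon X\to D$ as objects, and the cells $m\to I_D$ as vertical morphisms. It is again framed, with the same cartesian and opcartesian cells as $\D$, and
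$$(\D/D)(X,X')=\D(X,X')/p'^*p_*$$

Written out, the condition that $\D$ has {\it $\two$-glueing} \cite[\S5]{glue} says the following.
\begin{description}
\item[\rm(G1)] The functor $I$ has a left adjoint $\Gamma$, and the unit $\gamma_l\colon l\to I_{\Gamma l}$ is cartesian. Its sides $i_0$ and $i_1$ are called an {\it open} and a {\it closed inclusion}, respectively.
\item[\rm(G2)] Each $\Gamma/l\colon\D_1/l\to\D_0/\Gamma l$ is an equivalence. Its pseudo-inverse takes $X\to\Gamma l$ to the restriction of $I_X$ along the pullbacks $X_0\to X$ and $X_1\to X$ of $i_0$ and $i_1$, that is, to $l\times_{I_{\Gamma l}}I_X$.
\end{description}
From now on, $\D$ is a framed bicategory with $\two$-glueing.

An {\it inclusion} is a monomorphism $i$ of $\D_0$ such that $I_i$ is cartesian. Since $I$ is a right adjoint, any pullback of an inclusion is an inclusion. A morphism $q\colon Y\to D$ is {\it exponentiable} if pullbacks along $q$ exist and the endofunctor $-\times_DY$ of $\D_0/D$ has a right adjoint.

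\section{Examples}

The five double categories in the first three examples have $\two$-glueing, by \cite[\S5]{glue}. The fourth example will serve to test our hypotheses.

\begin{ex}
In $\cat$, the horizontal morphisms are functors between small categories, and the vertical ones are profunctors $m\colon X^\op\times X'\to\set$. Cells are transformations $m\to n(f-,f'-)$, and $\Gamma m$ is the collage. The double category $\pos$ is defined in the same way, using posets and up-sets $m\subseteq X^\op\times X'$. Inclusions are those of full subcategories and subposets.
\end{ex}

\begin{ex}
In $\loc$ and $\spaces$, the horizontal morphisms are the maps of locales and of spaces. Vertical morphisms are maps $m\colon{\cal O}(X)\to{\cal O}(X')$ preserving finite meets, and there is one cell $m\to n$ with sides $(f,f')$ when $f'^*n\le mf^*$. Thus, special cells reverse the pointwise order. The opens of $\Gamma m$ are the pairs $(U,U')$ with $U'\le mU$. Inclusions are those of sublocales and subspaces.
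\end{ex}

\begin{ex}
We let $\topos$ consist of Grothendieck toposes, geometric morphisms, and accessible left exact functors, with transformations $f'^*n\to mf^*$ as cells. The objects of $\Gamma m$ are the triples $(A,A',A'\to mA)$. Accessibility of $m$ is what makes this a Grothendieck topos \cite[IV.9.5]{SGA}. Inclusions are those of subtoposes.

As in \cite{glue}, limits, colimits, slices, and adjoints involving $\D_0$ and $\D_1$ are here taken in the pseudo sense. An equation between horizontal morphisms stands for a specified isomorphism, and uniqueness is up to a unique compatible isomorphism. Cells with a prescribed boundary still form a set, and statements about them keep their literal meaning.
\end{ex}

\begin{ex}\label{chaotic}
Given an extensive category $\cal E$, let $\mathbb K({\cal E})$ have $\cal E$ as its horizontal category, one vertical morphism $X\tov X'$ for each pair of objects, and one cell in each square. Then $\Gamma(X\tov X')=X+X'$, and (G2) is the definition of extensivity. Every monomorphism is an inclusion, while the open and the closed inclusions are the coproduct injections.
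\end{ex}

\section{Conduch\'e Morphisms}

Fix a morphism $q\colon Y\to D$ along which pullbacks exist, and write $FX=X\times_DY$. We first extend $F$ to vertical morphisms.

\begin{lem}\label{pull}
For $m\colon X\tov X'$ over $D$, the pullback $Fm=m\times_{I_D}I_Y$ exists in $\D_1$ and is a vertical morphism $FX\tov FX'$. This defines a normal lax double functor $F\colon\D/D\to\D$ which preserves cartesian cells, and $F\gamma_m$ exhibits $F\Gamma m$ as $\Gamma Fm$.
\end{lem}

\begin{pf}
The cell $m\to I_D$ makes $\Gamma m$ an object over $D$. By (G2), the projection $F\Gamma m\to\Gamma m$ is obtained by applying $\Gamma$ to $m'\to m$, where
$$m'=m\times_{I_{\Gamma m}}I_{F\Gamma m}\colon FX\tov FX'$$
Since $I$ preserves pullbacks, $I_{FA}=I_A\times_{I_D}I_Y$ for every $A$ over $D$. Taking $A=\Gamma m$ and pasting pullbacks gives $m'=Fm$, and the same equation says that $FI_A=I_{FA}$.

Vertical composition of the projections gives cells $Fn\,Fm\to nm$ and $Fn\,Fm\to I_Y$ which agree over $I_D$, and these induce $\lambda_{m,n}$. Naturality and coherence hold because they do after composition with the two projections. Finally, $F\varphi$ is a pullback of $\varphi$, and so it is cartesian when $\varphi$ is.
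\qed\end{pf}

Thus, $q$ is a {\it Conduch\'e morphism} precisely when $F$ is a pseudo double functor.

\begin{ex}\label{Fcat}
In $\cat$, we have
$$Fm\bigl((x,y),(x',y')\bigr)=m(x,x')\times_{D(px,p'x')}Y(y,y')$$
and similarly in $\pos$. When $m$ and $n$ are identity profunctors on the terminal category, lying over composable arrows of $D$, the cell $\lambda_{m,n}$ is the comparison map in Street's criterion.
\end{ex}

\begin{ex}\label{Floc}
In $\loc$ and $\spaces$, the opens $(U,U')\times_DV$ form a base for $F\Gamma m$. Since $Fm=i_1^*i_{0*}$ for the two inclusions into $F\Gamma m$, we get
$$Fm(W)=\bigvee\{\,mU\times_DV\mid U\times_DV\le W\,\}$$
\end{ex}

\begin{ex}\label{Ftopos}
In $\topos$, the morphism $q$ factors through an inclusion $j\colon Y\to[C^\op,D]$, where $C$ is an internal category of $D$. The pullback of $[C^\op,D]$ along $p\colon X\to D$ is the topos $X^C$ of internal presheaves on $p^*C$ \cite[B3.1--B3.3]{Elephant}. We write $j$ also for the induced inclusions $FX\to X^C$.

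Suppose $m\colon X\tov X'$ is over $D$, via $p'^*\to mp^*$. Define $m^C\colon X^C\tov X'^C$ by applying $m$ to a presheaf and restricting along $p'^*C\to mp^*C$. On underlying objects,
\begin{equation}\label{mC}
m^CA=mA\times_{mp^*C_0}p'^*C_0
\end{equation}
An internal presheaf on the inverse image of $C$ in $\Gamma m$ is a triple $(A,A',A'\to m^CA)$. Hence, $(\Gamma m)^C=\Gamma(m^C)$, and $m^C$ is the pullback of $m$ along $[C^\op,D]\to D$. The cell $Fm\to m^C$ is then a pullback of the cartesian cell $I_j$, and so
\begin{equation}\label{FmC}
Fm\cong j^*m^Cj_*
\end{equation}
naturally in $m$.
\end{ex}

The next lemma computes vertical composites by means of pushouts in $\D_0$. Pushouts are used in a similar way for lax functors on a three element chain in \cite[\S3]{expdbl}, and for generalized multicategories in \cite{FL}.

\begin{lem}\label{push}
Given $m\colon X\tov X'$ and $n\colon X'\tov X''$, the closed inclusion $X'\to\Gamma m$ and the open inclusion $X'\to\Gamma n$ have a pushout $P$. If $\alpha\colon m\to I_P$ and $\beta\colon n\to I_P$ correspond to its injections, then $\beta\bullet\alpha\colon nm\to I_P$ is cartesian.
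\end{lem}

\begin{pf}
Let $(j_0,j_1)$ be the sides of $\gamma_n$, and let $\eta\colon I_{X'}\to j_{0*}$ and $\varepsilon\colon j_{0*}\to I_{\Gamma n}$ be the companion cells. Put $l=j_{0*}m$. The cell $\sigma=\eta\bullet\id_m\colon m\to l$ is opcartesian, with sides $(\id,j_0)$. So a cell $l\to I_Z$ amounts to a morphism $h\colon\Gamma n\to Z$ and a cell $m\to I_Z$ whose second side is $hj_0$. Therefore, $P=\Gamma l$ is the pushout.

We have $\alpha=\gamma_l\circ\sigma$ and $\beta=I_{i_1}\circ\gamma_n$, where $i_1\colon\Gamma n\to\Gamma l$. By interchange,
$$\beta\bullet\alpha=\gamma_l\circ\bigl((\gamma_n\bullet\eta)\bullet\id_m\bigr)\qquad\mbox{and}\qquad\varepsilon\circ(\gamma_n\bullet\eta)=\gamma_n$$
Since $\varepsilon$ and $\gamma_n$ are cartesian, so is $\gamma_n\bullet\eta$, i.e., it gives $n\cong j_1^*j_{0*}$. Then $(\gamma_n\bullet\eta)\bullet\id_m$ gives $nm\cong j_1^*l$, and is cartesian as well. Composing with the cartesian cell $\gamma_l$ completes the proof.
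\qed\end{pf}

\begin{thm}\label{nec}
A morphism $q\colon Y\to D$ along which pullbacks exist is Conduch\'e if and only if $-\times_DY$ preserves pushouts of closed inclusions along open inclusions. In particular, every exponentiable morphism is Conduch\'e.
\end{thm}

\begin{pf}
These pushouts exist in $\D_0$, and so they are the same in $\D_0/D$. To give one over $D$ is to give composable $m$ and $n$ over $D$. We keep the notation of Lemma~\ref{push}.

If $q$ is Conduch\'e, then $F\sigma$ is opcartesian. By Lemma~\ref{pull} and the first paragraph of the preceding proof, $FP=\Gamma Fl$ is the pushout of $F\Gamma m$ and $F\Gamma n$ under $FX'$.

Conversely, suppose $FP$ is this pushout. By Lemma~\ref{push} applied to $Fm$ and $Fn$, the cell
$$F\beta\bullet F\alpha=F(\beta\bullet\alpha)\circ\lambda_{m,n}$$
is cartesian. So is $F(\beta\bullet\alpha)$, since $F$ preserves cartesian cells. Thus, $\lambda_{m,n}$ is special and cartesian, and hence invertible.
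\qed\end{pf}

\section{Admissible Double Categories}

Exponentials will be obtained as quotients of monads. This section introduces the conditions needed for that construction and checks them in the five examples.

\medskip
A {\it monad} on $W$ is a monoid $e\colon W\tov W$ in $\D(W,W)$. A {\it monad cell} is a cell between monads which has equal sides and respects the units and multiplications. Following Schultz \cite{Schultz} (see also Wood \cite{Wood}), a {\it collapse} of $e$ is a monad cell $\kappa\colon e\to I_E$ such that every monad cell $e\to I_Z$ is $I_f\circ\kappa$, for a unique $f\colon E\to Z$. The {\it kernel} of $k\colon W\to E$ is the monad $k^*k_*$, with its cartesian monad cell to $I_E$. We call $k$ a {\it cover} if this cell is a collapse. Note that any cartesian monad cell $e\to I_E$ with sides $(k,k)$ identifies $e$ with the kernel of $k$.

A finite collection of morphisms $c_i\colon X_i\to X$ is {\it dense} if the counits give a coequalizer in $\D(X,X)$ of the form
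\begin{equation}\label{dense}
\coprod_{i,j}c_{j*}c_j^*c_{i*}c_i^*\rightrightarrows\coprod_ic_{i*}c_i^*\to I_X
\end{equation}
This applies, in particular, to a single morphism.

Given $q\colon Y\to D$ and an object $Z$, a {\it family in $Z$} is an object $X$ over $D$ with a morphism $x\colon FX\to Z$. A morphism $a\colon A\to X$ induces the family $(A,x\circ Fa)$. Relative to a class $\cal P$ of objects, a family $(W,w)$ is {\it generic} if
\begin{description}
\item[\rm(i)] for each family $(X,x)$, there are a cover $c\colon A\to X$ and a morphism $a\colon A\to W$ over $D$ with $x\circ Fc=w\circ Fa$; and
\item[\rm(ii)] for $P\in\cal P$, distinct morphisms $P\to W$ induce distinct families.
\end{description}

We say that $\D$ is {\it admissible} if the following hold.
\begin{description}
\item[\rm(A1)] $\D_0$ has pullbacks and small coproducts, and coproducts are stable under pullback.
\item[\rm(A2)] Each $\D(X,X')$ is locally small and cocomplete, and vertical composition preserves finite colimits in each variable. For every $q$, the functors
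$$F\colon(\D/D)(X,X')\to\D(FX,FX')$$
preserve finite colimits and have solution sets, i.e., each comma category $F\downarrow n$ has a weakly terminal set.
\item[\rm(A3)] Every monad has a collapse, and it is a cartesian cell. Covers are dense, and a pullback of a cover is a cover provided that it is dense.
\item[\rm(A4)] There is a class $\cal P$ of objects, projective with respect to covers, such that
(a) an invertible 2-cell is an identity whenever its restrictions along all morphisms with domain in $\cal P$ are; and
(b) for every $q$, each object is a pullback of objects which have generic families.
\end{description}
The class $\cal P$ is used only to obtain a strict adjunction. In the pseudo setting of $\topos$, we take ${\cal P}=\emptyset$ and omit (a). Note that (A2) and (A4) concern all morphisms $q$, exponentiable or not.

Condition (A1) is well known in the five examples, and so we consider the other three.

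\begin{ex}\label{admcat}
$\cat$ is admissible. The categories in (A2) are presheaf categories, and composition is cocontinuous. By Example~\ref{Fcat}, so is $F$, which therefore has a right adjoint.

The collapse of a monad $e$ on $W$ has the objects of $W$ and the hom-sets $e(w,w')$. So collapses are cartesian, and covers are the functors which are bijective on objects. These are stable under pullback. A finite collection which is jointly surjective on objects is dense, since (\ref{dense}) then presents $X(x,x')$ as $\int^uX(x,u)\times X(u,x')$.

For (A4), let $\cal P$ consist of the terminal category. Given any $Z$, let $W$ be the discrete category of pairs $(d,z)$, where $d$ is an object of $D$ and $z\colon Y_d\to Z$ is a functor on the fiber. Then $FW=\coprod_{(d,z)}Y_d$, and the functors $z$ define $w\colon FW\to Z$. Condition (ii) is clear. For (i), let $A$ be the discrete category on the objects of $X$, and let $a$ take an object over $d$ to the restriction of $x$ to the corresponding copy of $Y_d$.
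\end{ex}

\begin{ex}
$\pos$ is admissible. The categories in (A2) are complete lattices, and composition and $F$ preserve unions. A monad is a preorder containing the given order, and its collapse is the associated poset. So collapses are cartesian, and covers are the surjections, which are dense and stable under pullback. Invertible 2-cells are identities, and we take ${\cal P}=\emptyset$. Generic families are constructed as in Example~\ref{admcat}.
\end{ex}

\begin{ex}
$\spaces$ and $\loc$ are admissible. The categories in (A2) are complete lattices, whose finite colimits are pointwise finite meets. These are preserved by composition. They are also preserved by $F$, by the formula of Example~\ref{Floc}. For the empty meet, take $U=0$ and $V=1$. For binary meets, suppose $U\times_DV\le W$ and $U'\times_DV'\le W$. Then $(U\vee U')\times_D(V\wedge V')\le W$, and
$$(mU\times_DV)\wedge(m'U'\times_DV')\le(m\wedge m')(U\vee U')\times_D(V\wedge V')$$

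A monad on $W$ is a finite meet-preserving $e$ with $ee=e\le\id$. Its fixed points form a subframe, and there is a cell $e\to I_Z$ with sides $(f,f)$ just when $f^*$ takes values in it. The collapse is the locale given by this subframe or, in $\spaces$, the set $W$ with this topology. It is cartesian, since $eU$ is the largest fixed point below $U$. A finite collection $(c_i)$ is dense if and only if the $c_i^*$ are jointly injective. In $\loc$, the covers and the dense morphisms are therefore both the surjections. In $\spaces$, the covers are the continuous bijections, which are dense and stable under pullback.

Condition (A4) for $\spaces$ is proved as in Example~\ref{admcat}, using the one-point space. For $\loc$, take ${\cal P}=\emptyset$, and let $S$ be the Sierpinski locale. A presentation by generators and relations exhibits any locale as a pullback of powers of $S$. A family in $S^J$ is a $J$-indexed collection of opens of $FX$, and each such open has the form $\bigvee_{V\in{\cal O}(Y)}U_V\times_DV$. Thus, $W=D\times S^{J\times{\cal O}(Y)}$ is generic, with $w_j=\bigvee_V\pi_{j,V}\times_DV$, where the $\pi_{j,V}$ are the generating opens.
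\end{ex}

\begin{prop}
$\topos$ is admissible.
\end{prop}

\begin{pf}
(A2) The category $\D(X,X')^\op$ of accessible left exact functors is locally small and has pointwise limits. The finite ones are preserved by composition on either side. Let ${\cal A}=(\D/D)(X,X')^\op$, the category of such functors under $p'^*p_*$. Limits and colimits in $X'^C$ are computed in $X'/p'^*C_0$. So by (\ref{mC}) and (\ref{FmC}), the functor $m\mapsto Fm(G)$ preserves finite limits and filtered colimits, for each object $G$ of $FX$.

It remains to find a solution set for the transformations $n\to Fm$, where $n\colon FX\tov FX'$ is given. Since $n$ is accessible, it is the left Kan extension of its restriction to a small full subcategory $\cal G$ of $FX$. Thus, $n\to Fm$ amounts to $n|_{\cal G}\to Fm|_{\cal G}$. Choose a regular cardinal $\mu$ such that $X$ is locally $\mu$-presentable, $p'^*p_*$ preserves $\mu$-filtered colimits, and the category $X_\mu$ of $\mu$-presentable objects is closed under finite limits and contains $p^*C_0$ and the underlying objects of all $j_*G$, for $G\in\cal G$.

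For $m\in\cal A$, let $m_\mu$ be the left Kan extension of $m|_{X_\mu}$. It is the composite of $X\to[X_\mu^\op,\set]$ with the inverse image functor determined by $m|_{X_\mu}$. Hence, it is left exact and preserves $\mu$-filtered colimits. The transformation $p'^*p_*\to m$ factors uniquely through $m_\mu\to m$, which is invertible on $X_\mu$. By (\ref{mC}) and (\ref{FmC}), $Fm_\mu\to Fm$ is invertible on $\cal G$, and so any $n\to Fm$ factors through it.

We may therefore restrict to the full subcategory ${\cal A}_\mu$ of functors preserving $\mu$-filtered colimits. It is equivalent to a coslice of the category of left exact functors $X_\mu\to X'$, and so is locally presentable. The functor ${\cal A}_\mu\to[{\cal G},FX']$ given by $m\mapsto Fm|_{\cal G}$ preserves filtered colimits. Since accessible functors satisfy the solution set condition \cite[2.45]{AR}, we obtain the required set.

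(A3) A monad on $W$ is an accessible left exact comonad $e$. Its coalgebras form a Grothendieck topos $E$, with a surjection $k\colon W\to E$ such that $k^*k_*=e$. A monad cell $e\to I_Z$ is a coaction $f^*\to ef^*$, i.e., a lifting of $f^*$ to an inverse image functor $Z\to E$. Hence, $E$ is the collapse. Since the inverse image of a surjection is comonadic \cite[A4.2]{Elephant}, the covers are the surjections. Density of $c$ says that $\id\to c_*c^*\rightrightarrows c_*c^*c_*c^*$ is an equalizer. This holds when $c^*$ is comonadic, and it implies that $c^*$ is faithful. So the dense morphisms are also the surjections.

(A4) Let $Z=[B^\op,\set]$, where $B$ is small with finite limits. A family in $Z$ consists of $p\colon X\to D$ and a left exact $x\colon B\to FX$. Consider instead the pairs consisting of $p$ and a left exact functor $B\to X^C$. These are the models in $X$ of a geometric theory. Indeed, $p$ is a cover-preserving left exact functor on a site for $D$, which we may take to contain $C_0$ and $C_1$, and the remaining data are described by finite limits. Let $W\to D$ be the classifying topos, with universal functor $g\colon B\to W^C$, and put $w=j^*g$. Given $(X,x)$, the pair $(p,j_*x)$ is classified by some $a\colon X\to W$ over $D$, and then $(Fa)^*w\cong j^*j_*x\cong x$. Thus, $(W,w)$ is generic.

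Every Grothendieck topos is the subtopos of some such $[B^\op,\set]$ obtained by inverting one morphism $f$, namely, the coproduct of the inclusions of the covering sieves. It is therefore the pullback of
$$[B^\op,\set]\to[{\rm Fin}^\two,\set]\leftarrow[{\rm Fin},\set]$$
where the two maps to the morphism classifier classify $f$ and the identity on the generic object. All three toposes have the form just considered.
\qed\end{pf}

\section{Exponentiability}

Throughout this section, $\D$ is admissible. To construct an exponential, we first construct the vertical morphisms which should be its ``hom-objects''. We begin with a property of dense collections.

\begin{lem}\label{cons}
Suppose $(c_i\colon X_i\to X)$ and $(c'_j\colon X'_j\to X')$ are dense. A morphism $\varphi$ of $\D(X,X')$ is invertible if all of its restrictions $c_j'^*\varphi c_{i*}$ are.
\end{lem}

\begin{pf}
By (\ref{dense}), $I_X$ is obtained by finite colimits from vertical morphisms of the form $c_{i*}s$, and $I_{X'}$ from ones of the form $s'c_j'^*$. By (A2), $\varphi=I_{X'}\varphi I_X$ is obtained by finite colimits from the invertible cells $s'c_j'^*\varphi c_{i*}s$.
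\qed\end{pf}

\begin{lem}\label{hom}
Suppose $q$ is Conduch\'e, and $(X,x)$ and $(X',x')$ are families in $Z$. Then there are $[x,x']\colon X\tov X'$ over $D$ and a cell $\varepsilon\colon F[x,x']\to I_Z$ with sides $(x,x')$, having the following property. For $m\colon A\tov A'$, $a\colon A\to X$, and $a'\colon A'\to X'$ over $D$, the map $\varphi\mapsto\varepsilon\circ F\varphi$ is a bijection from cells $m\to[x,x']$ over $D$ with sides $(a,a')$ to cells $Fm\to I_Z$ with sides $(x\circ Fa,x'\circ Fa')$.
\end{lem}

\begin{pf}
We first show that $F\colon(\D/D)(X,X')\to\D(FX,FX')$ preserves a coproduct $m=\coprod_{j\in J}m_j$. By (G2), the morphisms
$$\Gamma m_j\to\coprod_J\Gamma m_j\to\Gamma m$$
come from cells $\iota_j\colon m_j\to n$ and $\sigma\colon n\to m$. By (A1), $n$ goes from $\coprod_JX$ to $\coprod_JX'$, and the sides of $\sigma$ are the codiagonals $\nabla$.

Since $\Gamma n=\coprod\Gamma m_j$, composition with the $\iota_j$ identifies cells $n\to I_V$ having sides $(f\nabla,f'\nabla)$ with $J$-tuples of cells $m_j\to I_V$ having sides $(f,f')$. Every $l\colon X\tov X'$ is a restriction of $I_{\Gamma l}$, by (G1). So cells $n\to l$ with sides $(\nabla,\nabla)$ correspond to $J$-tuples of special cells $m_j\to l$. It follows that $\sigma$ is opcartesian if and only if the cells $\sigma\circ\iota_j$ form a coproduct. The same reasoning applies to $F\sigma$ and the $F\iota_j$, since $F$ commutes with $\Gamma$ and with coproducts of objects. Now, $\sigma$ is opcartesian and $F$ is a pseudo double functor, so $F\sigma$ is opcartesian. Hence, $Fm=\coprod Fm_j$.

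By (A2) and Freyd's adjoint functor theorem, $F$ has a right adjoint $R$ on these categories. Put $[x,x']=R(x'^*x_*)$, with $\varepsilon$ given by the counit. This has the stated property when $a$ and $a'$ are identities. The general case follows, because $F$ preserves the opcartesian cell $m\to a'_*ma^*$.
\qed\end{pf}

In particular, the induced cell $[x\circ Fa,x'\circ Fa']\to[x,x']$ is cartesian.

\begin{prop}\label{univ}
Suppose $q$ is Conduch\'e and $Z$ has a generic family $(W,w)$. Then there is a family $(E,v)$ such that every family $(X,x)$ in $Z$ is induced by a unique morphism $X\to E$ over $D$.
\end{prop}

\begin{pf}
First, $F$ preserves covers. For if $c$ is a cover over $D$, then $c$ is dense. So is $Fc$, since $F$ is a pseudo double functor preserving the coequalizer (\ref{dense}). As $Fc$ is a pullback of $c$, it is a cover by (A3). Since $F$ also preserves cartesian monad cells, it preserves collapses over $D$.

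Let $e=[w,w]$. By Lemma~\ref{hom}, the cells
$$I_w\colon FI_W\to I_Z\qquad\qquad(\varepsilon\bullet\varepsilon)\circ\lambda_{e,e}^{-1}\colon F(ee)\to I_Z$$
correspond to special cells $I_W\to e$ and $ee\to e$ over $D$. The uniqueness in that lemma shows that these make $e$ a monad over $D$. It also shows that a cell $\varphi\colon t\to e$ over $D$, with equal sides and with $t$ a monad over $D$, is a monad cell if and only if $\varepsilon\circ F\varphi$ is. Let $\kappa\colon e\to I_E$ be the collapse, with side $k\colon W\to E$. The monad cell $e\to I_D$ makes $E$ an object over $D$. Since $F\kappa$ is a collapse, there is a unique $v\colon FE\to Z$ with
$$I_v\circ F\kappa=\varepsilon$$
In particular, $v\circ Fk=w$.

Let $\delta\colon I_E\to[v,v]$ be the special cell corresponding to $I_v$. Then $\delta\circ\kappa$ is the cartesian cell $[w,w]\to[v,v]$ induced by $k$. Since $\kappa$ is also cartesian, $k^*\delta k_*$ is invertible. But $k$ is dense, and so $\delta$ is invertible by Lemma~\ref{cons}. Taking $m=I_X$ in Lemma~\ref{hom}, we see that for all $b,b'\colon X\to E$ over $D$, the map $\theta\mapsto I_v\circ F\theta$ is a bijection
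\begin{equation}\label{ff}
\{\mbox{2-cells }b\to b'\mbox{ over }D\}\cong\{\mbox{2-cells }v\circ Fb\to v\circ Fb'\}
\end{equation}

For existence, let $(X,x)$ be a family, and choose $c\colon A\to X$ and $a\colon A\to W$ as in (i). Let $\tau\colon t\to I_X$ be the kernel of $c$. The monad cell $I_x\circ F\tau$ has both sides equal to $w\circ Fa$. So it is $\varepsilon\circ F\varphi$, for a monad cell $\varphi\colon t\to e$ over $D$ with sides $(a,a)$. Since $\tau$ is a collapse, there is a morphism $b\colon X\to E$ with $I_b\circ\tau=\kappa\circ\varphi$, and $b$ is over $D$ by the uniqueness of such factorizations. Then
$$I_{v\circ Fb}\circ F\tau=I_v\circ F\kappa\circ F\varphi=\varepsilon\circ F\varphi=I_x\circ F\tau$$
Since $F\tau$ is a collapse, $v\circ Fb=x$. Together with (\ref{ff}), this shows that $b\mapsto v\circ Fb$ is an equivalence of categories, which is all that is required in the pseudo setting.

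For strict uniqueness, suppose $v\circ Fb=v\circ Fb'$, and let $\theta\colon b\to b'$ be the invertible 2-cell corresponding to the identity under (\ref{ff}). Given $u\colon P\to X$ with $P\in\cal P$, use projectivity to write $bu=ka$ and $b'u=ka'$. Then $a$ and $a'$ induce the same family, and so $a=a'$ by (ii). The restriction of $\theta$ along $u$ is thus a 2-cell $bu\to bu$ over $D$ corresponding to an identity, and it is itself an identity by (\ref{ff}). By (A4), $\theta$ is an identity, and $b=b'$.
\qed\end{pf}

The reduction from arbitrary objects to special ones in the next proof follows \cite{Hyland,JJ}, and the passage from $F$ to exponentials follows \cite{cart}.

\begin{thm}\label{main}
Suppose $\D$ is an admissible framed bicategory with $\two$-glueing, for example, $\cat$, $\pos$, $\spaces$, $\loc$, or $\topos$. Then the following are equivalent for a horizontal morphism $q\colon Y\to D$.
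\begin{description}
\item[\rm(a)] $q$ is exponentiable.
\item[\rm(b)] $-\times_DY$ preserves colimits in $\D_0/D$.
\item[\rm(c)] $-\times_DY$ preserves pushouts of closed inclusions along open inclusions.
\item[\rm(d)] $q$ is Conduch\'e, i.e., $-\times_DY$ preserves vertical composition.
\end{description}
\end{thm}

\begin{pf}
Clearly, (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) by Theorem~\ref{nec}. Assume (d), and consider the objects $Z$ for which $\D_0(F-,Z)$ is representable on $\D_0/D$. They include those with a generic family, by Proposition~\ref{univ}. They are closed under pullbacks, since $\D_0/D$ has pullbacks. By (A4), $F\colon\D_0/D\to\D_0$ therefore has a right adjoint $G$.

Given $r\colon Z\to D$, let $Z^Y$ be the pullback of $Gr\colon GZ\to GD$ along the transpose $D\to GD$ of $q\colon FD\to D$. Morphisms $X\to Z^Y$ over $D$ correspond naturally to morphisms $FX\to Z$ over $D$, and so (a) holds.
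\qed\end{pf}

Glueing alone does not give (d)$\Rightarrow$(a), nor does it together with (A1)--(A3). Indeed, let $\cal E$ be the category of spaces in Example~\ref{chaotic}. Then the covers of $\mathbb K({\cal E})$ are the homeomorphisms, (A1)--(A3) hold, and every morphism is Conduch\'e. But the space of rationals is not exponentiable \cite{DK}.

Since $(\star)$ involves only three objects over $D$, the theorem has the following consequence.

\begin{cor}\label{three}
Suppose $\D$ is admissible, and $(u_i\colon D_i\to D)$ is a finite collection whose pullback along every $X\to D$ is dense. For all $i,j,k$, let $D_{ijk}\to D$ be an inclusion through which $u_i$, $u_j$, and $u_k$ factor. Then $q\colon Y\to D$ is exponentiable if and only if its pullback to each $D_{ijk}$ is.
\end{cor}

\begin{pf}
Exponentiable morphisms are stable under pullback \cite{cart}. For the converse, we show that $\lambda_{m,n}$ is invertible for all $m\colon X\tov X'$ and $n\colon X'\tov X''$ over $D$. Call an object over $D$ a {\it piece} if its structure morphism factors through some $u_i$. Pulling back $(u_i)$ gives each $X$ a dense collection of pieces $c_i\colon X_i\to X$, and $(Fc_i)$ is dense as well.

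If $X$, $X'$, and $X''$ are pieces, then $m$ and $n$ lie over some $D_{ijk}$, since $D_{ijk}\to D$ is an inclusion. Thus, $\lambda_{m,n}$ is a comparison cell for the pullback of $q$ to $D_{ijk}$, and it is invertible by Theorem~\ref{nec}.

Next, suppose only that $X'$ is a piece. Since $F$ preserves cartesian cells, the restriction of $\lambda_{m,n}$ along $(Fc_i,Fc''_k)$ is the comparison cell for $mc_{i*}$ and $c_k''^*n$. So $\lambda_{m,n}$ is invertible by the first case and Lemma~\ref{cons}.

In general, consider those $t\colon X'\tov X'$ over $D$ for which
$$Fn\,Ft\,Fm\to F(ntm)$$
is invertible. They are closed under finite colimits, by (A2). We claim that they include every $t=c'_{j*}sc_i'^*$ with $s\colon X'_i\tov X'_j$ over $D$. The cells $Fn\,F(c'_{j*})\to F(nc'_{j*})$ and $F(c_i'^*)\,Fm\to F(c_i'^*m)$ are invertible, since $F$ is normal and preserves cartesian cells. By the second case, so are
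$$F(nc'_{j*})\,Fs\,F(c_i'^*m)\to F(ntm)\qquad\qquad F(c'_{j*})\,Fs\,F(c_i'^*)\to Ft$$
The claim follows from the associativity of $\lambda$. By (\ref{dense}), we may then take $t=I_{X'}$. Thus, $q$ is Conduch\'e, and Theorem~\ref{main} applies.
\qed\end{pf}

In the five examples, a finite jointly surjective collection is dense. So the corollary applies whenever $D$ has a morphism to a finite poset $B$, regarded as a category, space, locale, or topos. The $D_i$ are the fibers, and $D_{ijk}$ is the inverse image of the subposet $\{i,j,k\}$. This extends the reduction to three elements in \cite{expdbl} from the base $B$ itself to bases with arbitrary fibers, and to toposes. Two pieces do not suffice: the inclusion of $\{0,2\}$ in the chain $\{0,1,2\}$ is not exponentiable in $\pos$, although it is so over each two element subposet.

\section{Locally Closed Inclusions}

We now drop admissibility and return to the hypotheses of \cite[Theorem~6.3]{glue}. Thus, $\D$ has a {\it zero object} $\zero$, i.e., a strict horizontal initial object which is vertically both initial and terminal. An inclusion is {\it locally closed} if it is the intersection of an open and a closed one.

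By (G2), open and closed inclusions have pullbacks along all morphisms, and these are again open and closed. Given $l\colon D_0\tov D_1$, the functor $\Gamma$ takes the evident cells from $D_0\tov\zero$ and $\zero\tov D_1$ into $l$ to $i_0$ and $i_1$ \cite[\S6]{glue}. Applying the pseudo-inverse in (G2), we see that $i_0$ and $i_1$ are monomorphisms whose intersection is $\zero$.

Consider the following conditions on all inclusions $i\colon Y\to D$.
\begin{description}
\item[\rm(I1)] If $Y\cong\Gamma l$, then $D\cong\Gamma l'$, for some $l'$ whose open and closed inclusions pull back along $i$ to those of $l$.
\item[\rm(I2)] If $i$ is not invertible, there is a morphism $X\to D$ with $X\not\cong\zero$ and $X\times_DY\cong\zero$.
\end{description}

\begin{thm}\label{lc}
Suppose $\D$ is a framed bicategory with $\two$-glueing and a zero object, satisfying {\rm(I1)} and {\rm(I2)}. Then an inclusion is exponentiable if and only if it is locally closed.
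\end{thm}

\begin{pf}
One direction is \cite[Theorem~6.3]{glue}. For the other, let $i\colon Y\to D$ be an exponentiable inclusion. The open and closed inclusions $i_0,i_1\colon Y\to\Gamma I_Y$ are sections of the counit $\Gamma I_Y\to Y$. Regard $\Gamma I_Y$ as an object over $D$, and let $E=(\Gamma I_Y)^Y$. Since $i$ is a monomorphism, $E\times_DY\cong\Gamma I_Y$. The projection $j\colon\Gamma I_Y\to E$ is a pullback of $i$, and hence an inclusion. The transposes $s_0,s_1\colon D\to E$ of $i_0$ and $i_1$ satisfy $s_ki=ji_k$.

By (I1), there are an open $E_0\to E$ and a closed $E_1\to E$, with intersection $\zero$, which pull back along $j$ to $i_0$ and $i_1$. Then $i$ factors through the locally closed subobject
$$L=s_0^{-1}(E_0)\cap s_1^{-1}(E_1)$$
The morphism $Y\to L$ is an inclusion, being the pullback of $i$ along the monomorphism $L\to D$.

Suppose $X\to L$ satisfies $X\times_LY\cong\zero$. Then $X\times_DY\cong\zero$, and so there is only one morphism $X\to E$ over $D$. Thus, $s_0$ and $s_1$ agree on $X$. Their common restriction factors through $E_0\cap E_1=\zero$, and so $X\cong\zero$. By (I2), $Y\to L$ is invertible.
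\qed\end{pf}

Both conditions hold in the five examples, and also for the elementary toposes considered in \cite{glue}. For (I1), extend an open $U$ of $Y$ to the sieve it generates in $\cat$ and $\pos$, and to $i_*U$ in the other cases. For (I2), use a point outside $Y$ in $\cat$, $\pos$, and $\spaces$. For a proper sublocale or subtopos, there is a non-invertible monomorphism $A'\to A$ which $i^*$ inverts, and we take $X$ to be the closed complement of $D/A'$ in $D/A$.

The last two examples show that neither condition can be omitted. In particular, the converse of \cite[Theorem~6.3]{glue} does not hold in general.

\begin{ex}
Consider $\mathbb K(\set^\two)$, where the locally closed inclusions are the complemented subobjects. Those of an object $A_0\to A_1$ correspond to the subsets of $A_1$, and so (I1) holds. The subobject $\emptyset\to1$ of $1\to1$ is exponentiable, as is every morphism of a topos, but it is not complemented.
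\end{ex}

\begin{ex}
Let $\D$ consist of Stone spaces with a closed partial order, continuous order-preserving maps, and closed up-sets $m\subseteq X^\op\times X'$. By compactness, these are closed under composition of relations. Cells, companions, conjoints, and glueing are as in $\pos$, with the sum topology on $\Gamma m$, and the empty space is a zero object. Inclusions are closed subspaces with the induced order, and so (I2) holds. The open and closed inclusions are the clopen down-sets and the clopen up-sets.

Following Stralka \cite{Stralka}, order the Cantor set $K\subseteq[0,1]$ by putting $a\prec b$ just when $(a,b)$ is one of the deleted intervals. A clopen up-set $A$ of $K$ containing $0$ is all of $K$. Otherwise, the least real number in $K\setminus A$ would be the right endpoint of a deleted interval whose left endpoint is in $A$. Form $D$ by adding an isolated point $y$ and the relations $1\prec y\prec0$ and $1\prec0$.

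The inclusion $\{y\}\to D$ is exponentiable. The exponential of $Z\to D$ is obtained from $D$ by replacing $y$ with the fiber $Z_y$, as a clopen subspace lying between $1$ and $0$. But suppose $\{y\}=U\cap U'$, where $U$ is a clopen down-set and $U'$ is a clopen up-set. Then $0\in U'$, and so $0\notin U$. The clopen up-set $D\setminus U$ therefore contains $K$. Hence, it contains $1$, and with it $y$, which is a contradiction.
\end{ex}

\end{document}
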